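# Simple balanced three-manifolds and the Alexander polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bagherifard and Eftekhary proved that there is a simple balanced 3-manifold that realizes a well-known potential counterexample to the Andrews–Curtis conjecture and is not equivalent to $S^2\times I$. Their proof combines a structure theorem for the trivial equivalence class with a computer-assisted calculation in Heegaard Floer homology. We give a short proof that uses neither. We extract an invariant of the equivalence relation from the Alexander polynomial and evaluate one of its coefficients on a diagram with five crossings. The same proof shows that every pair of balanced presentations of the trivial group is realized by infinitely many inequivalent manifolds.

## 1. Introduction

Manifolds are compact, oriented and piecewise linear, and $I=[-1,1]$. Homology has integer coefficients unless stated otherwise. We recall the definitions from [1, 2].

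A 3-manifold $N$ with $\partial N=\partial^-N\sqcup\partial^+N$ is *balanced* if each component of $N$ contains exactly one component of $\partial^-N$ and one of $\partial^+N$, and these two surfaces have the same genus. It is *simple* if, in each component, the fundamental group of each of the two boundary surfaces normally generates the fundamental group of the component.

Let $C\subset N$ be a properly embedded annulus running from $\partial^-N$ to $\partial^+N$. A *simplification* cuts $N$ along $C$ and glues a copy of $D^2\times I$ to each of the two resulting annuli. *Equivalence* of balanced manifolds is generated by simplifications, their inverses, and homeomorphisms. As in [1], we also allow adding or deleting components $S\times I$ with $S$ a closed surface. This only strengthens our conclusions.

A *Heegaard diagram* consists of a closed surface $\Sigma$ and two transverse families $\alpha_1,\dots,\alpha_n$ and $\beta_1,\dots,\beta_n$, each made of disjoint oriented simple closed curves. It describes the manifold $N$ obtained from $\Sigma\times I$ by attaching 2-handles along the curves $\alpha_i\times\{-1\}$ and $\beta_j\times\{1\}$. Reading the signed crossings along the $\beta_j$ gives the relators of a presentation $P_\alpha$, with one generator for each $\alpha_i$. Reading along the $\alpha_i$ likewise gives a presentation $P_\beta$.

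Write $[P]$ for the extended Andrews–Curtis class of a presentation $P$, and put $\mathfrak p_\alpha(N)=[P_\alpha]$ and $\mathfrak p_\beta(N)=[P_\beta]$. These classes depend only on $N$, and in particular not on the orientations of the curves. We may therefore give each crossing the same sign in both readings. The only Andrews–Curtis moves we need are:

- multiplying a relator by another, or inverting a relator;
- inserting or deleting a cancelling pair of letters;
- stabilization (adding a new generator $z$ together with the relator $z$) and its inverse.

### The known result

Let
$$P_0=\langle x,y\mid x^{-1}y^2xy^{-3},\ y^{-1}x^2yx^{-3}\rangle .$$

**Theorem A** (Bagherifard–Eftekhary [2]). *There is a simple balanced 3-manifold $N$ with $\mathfrak p_\alpha(N)=\mathfrak p_\beta(N)=[P_0]$ that is not equivalent to $S^2\times I$.*

The proof in [2] is the only one I know of. It starts from Bagherifard's theorem [1, Theorem 1.6] that a manifold equivalent to $S^2\times I$ can be reduced to copies of $S^2\times I$ by simplifications alone. It then rules out such a reduction for one manifold with torus boundary components. That step uses the Ozsváth–Szabó theorem that twisted Heegaard Floer homology detects the Thurston norm, computer calculations on a diagram with 7936 generators, and counts of holomorphic disks.

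### What is new

We prove a stronger statement. Recall that a presentation is *balanced* if it has equally many generators and relators.

**Theorem B.** *Let $P$ and $Q$ be any finite balanced presentations of the trivial group. There are connected simple balanced 3-manifolds $N_1,N_2,\dots$ with*
$$\mathfrak p_\alpha(N_k)=[P],\qquad \mathfrak p_\beta(N_k)=[Q],$$
*no two of which are equivalent, and none of which is equivalent to $S^2\times I$.*

Theorem A follows by taking $P=Q=P_0$. We construct our own manifolds rather than study the one drawn in [2].

The new ingredient is a Laurent polynomial $Z(N)$ that is invariant under the whole equivalence relation, so no structure theorem is needed. The idea is as follows. The Alexander polynomials before and after a simplification are both images of the Alexander polynomial of the cut-open manifold, under maps that preserve intersection numbers. Hence the weighted count of triangles formed by the monomials, sorted by symplectic area, does not change.

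The other ingredients are standard. The relative Alexander polynomial was studied by Sakasai [3], Cha–Friedl–Kim [4] and Friedl–Juhász–Rasmussen [5], and its insensitivity to product pieces is familiar from sutured manifold theory. A construction of a diagram from two matching presentations appears in [6, Proposition 3.2]. We prove what we need of these. Beyond elementary topology, we use only Fitting's lemma [7, §20.2]: *if a module over a commutative ring is the cokernel of a square matrix $A$, then the ideal $(\det A)$ depends only on the module.*

## 2. The invariant

### Counting triangles

Let $H$ be a free abelian group of finite rank with an alternating bilinear form $\omega\colon H\times H\to\mathbb Z$, possibly degenerate. For $g,h,k\in H$ put
$$\operatorname{area}(g,h,k)=\omega(h-g,\,k-h)=\omega(g,h)+\omega(h,k)+\omega(k,g).$$
For an element $f=\sum_i a_it^{g_i}$ of the group ring $\mathbb Z[H]$, define
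$$Z(f)=\sum_{i,j,k}a_ia_ja_k\,q^{\operatorname{area}(g_i,g_j,g_k)}\ \in\ \mathbb Z[q^{\pm1}].$$
This is the value at $(f,f,f)$ of a trilinear map on $\mathbb Z[H]$. So the formula is valid whether or not the $g_i$ are distinct.

**Lemma 1.**

(a) *$Z(t^gf)=Z(f)$ for every $g\in H$.*

(b) *If a homomorphism $\varphi\colon H\to H'$ preserves the forms, then $Z(\varphi(f))=Z(f)$. Here $\varphi$ need not be injective or surjective.*

(c) *If $H=H'\oplus H''$ is an orthogonal sum, $f'\in\mathbb Z[H']$ and $f''\in\mathbb Z[H'']$, then $Z(f'f'')=Z(f')Z(f'')$.*

(d) *$Z(f)$ is unchanged by $q\mapsto q^{-1}$, or equivalently by $\omega\mapsto-\omega$. Its value at $q=1$ is $(\sum_i a_i)^3$.*

*Proof.* Area is invariant under translations, is preserved by $\varphi$, is additive over orthogonal sums, and changes sign when two vertices are exchanged. The value at $q=1$ is immediate. ∎

### The Alexander polynomial

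Call $(X,R)$ an *acyclic pair* if $X$ is a 3-manifold, possibly disconnected, $R\subset\partial X$ is a subsurface, and $H_*(X,R)=0$. Then $H=H_1(X)=H_1(R)$ is free abelian and carries the intersection form $\omega$ of $R$.

Triangulate such a pair. Since $H_3(X,R)=0$, each component of $X$ has a boundary triangle outside $R$. Starting from these triangles, collapse away all the tetrahedra. Since $H_0(X,R)=0$, we can then contract a forest joining the remaining vertices to $R$. Thus $X$ is homotopy equivalent, relative to $R$, to a complex obtained from $R$ by attaching only 1-cells and 2-cells. By acyclicity their numbers are equal, and the integral boundary matrix has determinant $\pm1$.

Lift the cells to the cover with deck group $H$. The relative boundary map becomes a square matrix $A$ over $\mathbb Z[H]$. Define
$$\Delta(X,R)=\pm\det A,$$
with the sign chosen so that the coefficients sum to $1$. Any homomorphism $\varphi$ from $H$ to a free abelian group $G$ defines local coefficients $\mathbb Z[G]$ on $X$. As there are no relative 0-cells,
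$$H_1(X,R;\mathbb Z[G])=\operatorname{coker}\varphi(A).\tag{1}$$

The ring $\mathbb Z[H]$ is a domain whose units are the elements $\pm t^g$. So (1) with $\varphi=\mathrm{id}$, together with Fitting's lemma, shows that $\Delta(X,R)$ is well defined up to a factor $t^g$. By Lemma 1(a),
$$Z(X,R):=Z(\Delta(X,R))$$
is an invariant of the pair. By Lemma 1(d), it is nonzero and symmetric under $q\mapsto q^{-1}$. In particular its *degree*, the largest exponent of $q$ that occurs, is at least $0$.

If $N$ is balanced and $(N,\partial^-N)$ is acyclic, write $Z(N)=Z(N,\partial^-N)$. For a product we can take $A$ empty. For a disjoint union we can take $A$ block diagonal and apply Lemma 1(c). Therefore
$$Z(S\times I)=1,\qquad Z(N\sqcup N')=Z(N)\,Z(N').\tag{2}$$

### Invariance

**Proposition 2.** *Let $N$ and $N'$ be equivalent balanced manifolds. If $(N,\partial^-N)$ is acyclic, then so is $(N',\partial^-N')$, and $Z(N)=Z(N')$.*

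*Proof.* By (2), it suffices to treat a simplification from $N$ to $N'$ along an annulus $C$, assuming that one of the two pairs is acyclic. Let $X$ be $N$ cut along $C$, and let $R\subset\partial X$ be the part coming from $\partial^-N$.

Let $Y$ be either $N$ or $N'$. In both cases
$$Y=X\cup_{\partial S\times I}(S\times I),\qquad \partial^-Y=R\cup(S\times\{-1\}),$$
where $S$ is an annulus if $Y=N$, and a pair of disks if $Y=N'$. The product $S\times I$ deformation retracts onto $(S\times\{-1\})\cup(\partial S\times I)$. Hence $Y$ deformation retracts onto $X\cup\partial^-Y$. Since $X\cap\partial^-Y=R$, excision gives
$$H_*(X,R;L)\cong H_*(Y,\partial^-Y;L)\tag{3}$$
for every local coefficient system $L$ on $Y$.

Taking $L=\mathbb Z$ shows that $(X,R)$, $(N,\partial^-N)$ and $(N',\partial^-N')$ are all acyclic.

Now take $L=\mathbb Z[H_1(Y)]$, and let $\varphi\colon H_1(X)\to H_1(Y)$ be induced by inclusion. By (1), (3) and Fitting's lemma,
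$$\Delta(Y,\partial^-Y)=t^g\,\varphi(\Delta(X,R))$$
for some $g\in H_1(Y)$. Under our identifications, $\varphi$ is the map $H_1(R)\to H_1(\partial^-Y)$ induced by the inclusion of a subsurface, so it preserves intersection numbers. Lemma 1(a) and (b) give $Z(Y)=Z(X,R)$. This holds for both $Y=N$ and $Y=N'$. ∎

## 3. Realizing presentations

Call a Heegaard diagram *simple* if $\Sigma$ is connected and both $P_\alpha$ and $P_\beta$ present the trivial group.

**Lemma 3.** *A simple diagram describes a connected simple balanced manifold $N$, and both pairs $(N,\partial^\pm N)$ are acyclic.*

*Proof.* The intersection matrix $(\alpha_i\cdot\beta_j)$ is the matrix of exponent sums of $P_\alpha$, so it has determinant $\pm1$. Each family of curves is therefore linearly independent in $H_1(\Sigma)$, and so has connected complement. Thus $\partial^-N$ and $\partial^+N$ are connected, and both have genus $\operatorname{genus}(\Sigma)-n$.

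The manifold $N$ is built from a collar of $\partial^-N$ by attaching 1-handles with belt circles $\alpha_i$, and then 2-handles along the $\beta_j$. So $N/\partial^-N$ is homotopy equivalent to the presentation complex of $P_\alpha$. That complex is simply connected and has zero reduced homology. Hence $\pi_1(\partial^-N)$ normally generates $\pi_1(N)$, and $H_*(N,\partial^-N)=0$. The same argument applies to $\partial^+N$ and $P_\beta$. ∎

**Plumbing.** Crossings and their signs can be prescribed freely. Take oriented circles $\alpha_i$ and $\beta_j$ carrying finitely many marked points. Match the points on the $\alpha$-circles bijectively with those on the $\beta$-circles, and assign a sign to each matched pair.

Thicken each circle to an oriented annulus. At each matched pair, plumb the two annuli by identifying a square in one with a square in the other by a quarter turn. Both quarter turns preserve orientation, and they give crossings of opposite signs, so we can choose the one with the assigned sign. The result is an oriented surface, every component of which has nonempty boundary. Glue a single sphere with holes to its entire boundary. This gives a connected closed oriented surface $\Sigma$ on which the curves have exactly the prescribed crossings.

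**Lemma 4.** *For any balanced presentations $P$ and $Q$ of the trivial group, there is a simple diagram with $[P_\alpha]=[P]$ and $[P_\beta]=[Q]$.*

*Proof.* After stabilizing, write
$$P=\langle x_1,\dots,x_n\mid r_1,\dots,r_n\rangle,\qquad Q=\langle y_1,\dots,y_n\mid s_1,\dots,s_n\rangle .$$
Both matrices of exponent sums lie in $GL_n(\mathbb Z)$. Multiplying and inverting relators performs elementary row operations, so we may assume that both matrices are the identity. In particular, the exponent sum of $x_i$ in $r_j$ equals that of $y_j$ in $s_i$.

By inserting cancelling pairs, we can now arrange that for all $i,j$ and each sign $\sigma=\pm1$, the letter $x_i^\sigma$ occurs in $r_j$ exactly as often as $y_j^\sigma$ occurs in $s_i$. Write $r_j$ around a circle $\beta_j$ and $s_i$ around a circle $\alpha_i$. Match these occurrences, give each matched pair its sign $\sigma$, and plumb. ∎

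## 4. A diagram with five crossings

Plumb one circle $\alpha$ and one circle $\beta$ at five points $p_1,\dots,p_5$. Give $p_i$ the sign $a_i=(-1)^{i-1}$, and use the cyclic orders
$$p_1,p_2,p_3,p_4,p_5\ \text{ along }\beta,\qquad p_1,p_3,p_5,p_2,p_4\ \text{ along }\alpha .$$
The two presentations are
$$P_\alpha=\langle z\mid zz^{-1}zz^{-1}z\rangle,\qquad P_\beta=\langle z\mid zzzz^{-1}z^{-1}\rangle .\tag{4}$$
Both cancel to $\langle z\mid z\rangle$, so the diagram is simple. Let $M$ be the manifold it describes.

**Proposition 5.** *The coefficient of $q$ in $Z(M)$ is $-6$. In particular, $\deg Z(M)\ge1$.*

*Proof.* The surface $R=\partial^-M$ is obtained by cutting $\Sigma$ along $\alpha$ and capping with two disks. Up to homotopy relative to $R$, the manifold $M$ consists of $R$, an edge $e$ joining the centres $u$ and $v$ of these disks, and a 2-cell attached along $\beta$. Choose the notation so that $e$ runs from $u$ to $v$, and $\beta$ traverses $e$ forwards at each positive crossing.

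Let $c_i\subset R$ be the arc of $\beta$ from $p_i$ to $p_{i+1}$ (indices mod 5), with both ends extended radially to the centres of the capping disks. Since the signs are $+,-,+,-,+$, the paths $c_1,c_3$ are simple loops at $v$, the paths $c_2,c_4$ are simple loops at $u$, and $c_5$ runs from $v$ to $u$. The 2-cell is attached along
$$e\,c_1\,e^{-1}\,c_2\,e\,c_3\,e^{-1}\,c_4\,e\,c_5 .$$
Lift this path to the cover and record the five lifts of $e$ that it traverses. Writing $c_1,\dots,c_4$ also for the homology classes of the loops, we get
$$\Delta(M,R)=1-t^{c_1}+t^{c_1+c_2}-t^{c_1+c_2+c_3}+t^{c_1+c_2+c_3+c_4}=\sum_{i=1}^5a_it^{g_i},$$
where $g_i=c_1+\dots+c_{i-1}$.

The loops $c_1$ and $c_3$ meet only at $v$. They cross there, because the pairs $\{p_1,p_2\}$ and $\{p_3,p_4\}$ interlace on $\alpha$. Likewise $c_2$ and $c_4$ meet only at $u$, and they cross there because $\{p_2,p_3\}$ and $\{p_4,p_5\}$ interlace on $\alpha$. All other pairs among $c_1,\dots,c_4$ are disjoint. So the only nonzero values $\omega(c_i,c_j)$ with $i<j\le4$ are
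$$\varepsilon=\omega(c_1,c_3)=\pm1,\qquad \delta=\omega(c_2,c_4)=\pm1 .$$

For $i<j<k$ we have
$$\operatorname{area}(g_i,g_j,g_k)=\omega(c_i+\dots+c_{j-1},\ c_j+\dots+c_{k-1}).$$
The ten triangles are as follows.

| $ijk$ | 123 | 124 | 125 | 134 | 135 | 145 | 234 | 235 | 245 | 345 |
|---|---|---|---|---|---|---|---|---|---|---|
| area | $0$ | $\varepsilon$ | $\varepsilon$ | $\varepsilon$ | $\varepsilon+\delta$ | $\delta$ | $0$ | $\delta$ | $\delta$ | $0$ |
| weight $a_ia_ja_k$ | $-1$ | $1$ | $-1$ | $-1$ | $1$ | $-1$ | $1$ | $-1$ | $1$ | $-1$ |

Triples with a repeated index have area $0$. The six orderings of a triangle of area $m$ and weight $w$ together contribute $3w(q^m+q^{-m})$ to $Z(M)$. Since $\varepsilon+\delta$ is even, the triangles of area $\pm1$ are exactly 124, 125, 134, 145, 235 and 245. Their weights sum to $-2$, so the coefficient of $q$ is $-6$. ∎

## 5. Proofs of the theorems

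*Proof of Theorem B.* Let $N_0$ be the manifold described by the diagram of Lemma 4. For $k\ge1$, form the connected sum of its Heegaard surface with $k$ copies of the five-crossing diagram, using disks disjoint from all the curves. Let $N_k$ be the manifold described by the resulting diagram.

Each summand adds to each presentation one new generator $z$ and the corresponding relator from (4). These can be removed by cancellation and destabilization. So the diagram is simple, and
$$\mathfrak p_\alpha(N_k)=[P],\qquad \mathfrak p_\beta(N_k)=[Q].$$
By Lemma 3, $N_k$ is connected, simple and balanced, and $Z(N_k)$ is defined.

Each connected-sum circle $\gamma\subset\Sigma$ gives an annulus $\gamma\times I$ running from $\partial^-N_k$ to $\partial^+N_k$. Simplifying along these $k$ annuli turns $N_k$ into the disjoint union of $N_0$ and $k$ copies of $M$. Proposition 2 and (2) give
$$Z(N_k)=Z(N_0)\,Z(M)^k,\qquad\text{so}\qquad \deg Z(N_k)=\deg Z(N_0)+k\deg Z(M).$$
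We know that $Z(N_0)$ is nonzero of degree at least $0$, and that $\deg Z(M)\ge1$. Hence the degrees of $Z(N_1),Z(N_2),\dots$ are positive and distinct. Since $Z(S^2\times I)=1$, Proposition 2 shows that the manifolds $S^2\times I,\ N_1,\ N_2,\dots$ are pairwise inequivalent. ∎

*Proof of Theorem A.* Apply Theorem B with $P=Q=P_0$. For completeness, we check the classical fact that $P_0$ presents the trivial group. The first relation gives $x^{-1}y^4x=y^6$ and $x^{-2}y^4x^2=y^9$. Conjugating the latter by $y$ and using the second relation gives $x^{-3}y^4x^3=y^9$. Hence $x$ commutes with $y^4$, so $y^4=y^6$ and $y^2=1$. The first relation now gives $y^3=1$, so $y=1$. The second then gives $x=1$. ∎

**Remark on conventions.** We have taken homeomorphisms to preserve the orientation and the labels $\partial^\pm$. The theorems also hold if homeomorphisms may reverse orientations or exchange labels on any components. In that case use
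$$\widehat Z(N)=Z(N,\partial^-N)\,Z(N,\partial^+N),$$
which is defined for our manifolds by Lemma 3. It is multiplicative under disjoint union. On each component it is independent of the labels and, by Lemma 1(d), of the orientation. Proposition 2, applied to each end, shows that it is invariant under the other moves. Finally $\deg\widehat Z(M)\ge\deg Z(M)\ge1$, so the proof of Theorem B applies unchanged.
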